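\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{\mathbb{Z}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lemma}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}
\newtheorem{nota}[defini]{Notation}

\begin{document}
\title{Circular external difference families of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for circular external difference families of
index one. For $m,\ell\geq 2$, the cyclic group of order $m\ell^2+1$ contains
such a family with $m$ blocks of size $\ell$ if and only if $m\ell$ is even.
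When $m\ell$ is odd, some group of that order contains one if and only if
$m\equiv 3\pmod 4$.
\end{abstract}

\section{Introduction}

This paper is concerned with the existence of circular external difference
families. Groups are written additively, and are not assumed to be abelian.
Given subsets $A$ and $B$ of a group, we write $\Delta(A,B)$ for the multiset
$\{a-b\mid a\in A,\ b\in B\}$; unions of such multisets are always taken with
multiplicity.

Let $G$ be a group of order $v$, let $m\geq 2$, and let $1\leq c\leq m-1$. A
\emph{$(v,m,\ell,\lambda)$-$c$-circular external difference family} (briefly, a
$(v,m,\ell,\lambda)$-$c$-CEDF) in $G$ is a sequence $(A_0,A_1,\ldots,A_{m-1})$
of pairwise disjoint $\ell$-subsets of $G$, called \emph{blocks}, such that
\[
  \bigcup_{i=0}^{m-1}\Delta(A_{i+c},A_i)
\]
contains every nonzero element of $G$ exactly $\lambda$ times, the subscripts
being read modulo $m$. We call $\lambda$ the \emph{index}. When $c=1$ we speak
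simply of a $(v,m,\ell,\lambda)$-CEDF, and a family in $\Z_v$ is said to be
\emph{cyclic}. Counting differences gives $\lambda(v-1)=m\ell^2$, so that
$v=m\ell^2+1$ when the index is one.

These families are a variant of the external difference families of
\cite{OKSS}. They were introduced by Veitch and Stinson \cite{VS}, who showed
that they give optimal circular algebraic manipulation detection codes, and used
such codes to build non-malleable threshold schemes. Constructions in finite
fields, based on cyclotomy, can be found in \cite{VS,WYF}. The first general
result for index one was obtained by Paterson and Stinson.

\begin{thm}[\cite{PS}]\label{thm:PS}
If $m$ is even, then there is a cyclic $(m\ell^2+1,m,\ell,1)$-CEDF. If $m$ and
$\ell$ are both odd, then there is none.
\end{thm}

Their construction blows up a labelling of an $m$-cycle, and relies on the cycle
being bipartite. It leaves open the case in which $m$ is odd and $\ell$ is even.
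Burgess, Merola and Traetta dealt with the least value of each parameter.

\begin{thm}[\cite{BMT}]\label{thm:BMT}
Let $m\geq 3$ be odd and let $\ell\geq 2$ be even. If $\ell=2$ or $m=3$, then
there is a cyclic $(m\ell^2+1,m,\ell,1)$-CEDF.
\end{thm}

Huczynska, Jefferson and McCartney \cite{HJM} discovered that the non-existence
part of Theorem~\ref{thm:PS} fails in non-cyclic abelian groups, which raises a
second existence question for odd $m$ and $\ell$. Their examples have $m=3$ and
$\ell\equiv 3\pmod 4$. Huczynska, McCartney and Williams have recently covered
every odd $\ell$, again with three blocks.

\begin{thm}[\cite{HJM,HMW}]\label{thm:HMW}
For every odd $\ell\geq 3$, there is a $(3\ell^2+1,3,\ell,1)$-CEDF in
$\Z_2\times\Z_{(3\ell^2+1)/2}$.
\end{thm}

To our knowledge, for odd $m\geq 5$ and $\ell\geq 3$ the only earlier examples
are those arising from cyclotomy or from computer search. Here we answer both
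questions for all $m$ and $\ell$, by means of explicit constructions.

\begin{thm}\label{MainTheorem}
Let $m,\ell\geq 2$ be integers and set $v=m\ell^2+1$.
\begin{enumerate}
\item There is a cyclic $(v,m,\ell,1)$-CEDF if and only if $m\ell$ is even.
\item If $m\ell$ is odd, then there is a $(v,m,\ell,1)$-CEDF in some group of
order $v$ if and only if $m\equiv 3\pmod 4$. In this case there is one in
$\Z_2\times\Z_{v/2}$.
\end{enumerate}
\end{thm}

When $\gcd(m,c)=1$, a $c$-CEDF is a CEDF with its blocks reordered, so
Theorem~\ref{MainTheorem} applies to these values of $c$ as well. For other
values of $c$, Angus, Huczynska and McCartney \cite{AHM} constructed cyclic
$2$-CEDFs of index one whenever $m\equiv 0\pmod 4$. Our second result extends
this to arbitrary $c$.

\begin{thm}\label{thm:even}
Let $m,\ell\geq 2$ and $1\leq c\leq m-1$. If $m/\gcd(m,c)$ is even, then there
is a cyclic $(m\ell^2+1,m,\ell,1)$-$c$-CEDF.
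\end{thm}

The rest of the paper is arranged as follows. In Section~\ref{basics} we derive
the necessary conditions and describe a blow-up construction, which is used in
Section~\ref{even} to prove Theorem~\ref{thm:even}. An odd number of blocks calls
for a different method. In Section~\ref{odd} we state the result for this case,
deduce Theorem~\ref{MainTheorem} from it, and represent the nonzero elements of
the group by the integer points of a hexagon. The blocks themselves are built in
Section~\ref{oddproof}. Section~\ref{conclusion} gives a consequence for
graceful digraphs and records what remains open.

\section{Basics}\label{basics}

\begin{nota}
For integers $p$ and $q$, we write $[p,q]=\{x\in\Z\mid p\leq x\leq q\}$; this
set is empty when $p>q$.
\end{nota}

\subsection{Necessary conditions}

The following obstruction is proved by the classical argument of Hall and Paige
\cite{HP} for complete mappings. For cyclic groups it is the second part of
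Theorem~\ref{thm:PS}.

\begin{prop}\label{prop:sylow}
If a group $G$ contains a $c$-CEDF of index one, then the Sylow $2$-subgroups of
$G$ are trivial or non-cyclic.
\end{prop}
\begin{proof}
Let $(A_0,\ldots,A_{m-1})$ be such a family, with blocks of size $\ell$, and
suppose that $G$ has a cyclic Sylow $2$-subgroup of order $2^s>1$. By Burnside's
normal complement theorem, there is a homomorphism $\varphi$ from $G$ onto
$\Z_{2^s}$ whose kernel has odd order. The sum of $\varphi(g)$ over all nonzero
$g\in G$ is therefore $2^{s-1}\neq 0$. On the other hand, if
$\sigma_i=\sum_{x\in A_i}\varphi(x)$, then the same sum equals
$\ell\sum_{i=0}^{m-1}(\sigma_{i+c}-\sigma_i)=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:necessary}
Let $m$ and $\ell$ be odd. Then there is no cyclic
$(m\ell^2+1,m,\ell,1)$-$c$-CEDF. If moreover $m\equiv 1\pmod 4$, then there is
no $(m\ell^2+1,m,\ell,1)$-$c$-CEDF in any group.
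\end{cor}
\begin{proof}
The order $m\ell^2+1\equiv m+1\pmod 8$ is even, and it is twice an odd number
when $m\equiv 1\pmod 4$. Now apply Proposition~\ref{prop:sylow}.
\end{proof}

\subsection{Circuits of blocks}

A \emph{circuit} of length $n\geq 2$ in $G$ is a sequence
$\cC=(C_0,C_1,\ldots,C_{n-1})$ of subsets of $G$. Its \emph{list of differences}
is $\Delta\cC=\bigcup_{i=0}^{n-1}\Delta(C_{i+1},C_i)$, where $C_n=C_0$. The next
observation is standard (see \cite{HJM}).

\begin{lemma}\label{lem:circuits}
Let $t=\gcd(m,c)$, and let $\cC_0,\ldots,\cC_{t-1}$ be circuits of length $m/t$
in a group $G$ of order $v$. Suppose that their $m$ terms are pairwise disjoint
$\ell$-sets, and that $\bigcup_j\Delta\cC_j=G\setminus\{0\}$. Then $G$ contains
a $(v,m,\ell,1)$-$c$-CEDF.
\end{lemma}
\begin{proof}
Each element of $\Z_m$ can be written in just one way as $j+ic$, with
$j\in[0,t-1]$ and $i\in[0,m/t-1]$. Take $A_{j+ic}$ to be the $i$th term of
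$\cC_j$.
\end{proof}

\subsection{A blow-up construction}

Here we adapt the construction of \cite{PS}, developed further in \cite{AHM},
so that it produces several circuits at once. It is a form of Snevily's product
of $\alpha$-labellings \cite{Snevily}.

\begin{defini}\label{def:seed}
Let $N=t\ell^2$. A \emph{$(t,\ell)$-seed} consists of $\ell$-sets of integers
$X_j$ and $Y_j$, for $j\in[0,t-1]$, with the following properties:
\begin{enumerate}
\item $\bigcup_j\Delta(Y_j,X_j)=[1,N]$;
\item the $2t\ell$ elements of these sets are pairwise incongruent modulo $N+1$;
\item each of $X=\bigcup_j X_j$ and $Y=\bigcup_j Y_j$ is contained in a set of
$N$ consecutive integers.
\end{enumerate}
\end{defini}

We shall combine a seed with the following sequence, which for even $r$ comes
from Rosa's $\alpha$-labelling of the $2r$-cycle \cite{Rosa}.

\begin{lemma}\label{lem:outer}
Let $r\geq 1$ and $h=\lfloor r/2\rfloor$. For $i\in[0,r-1]$, set $b_i=i$ if
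$i<h$ and $b_i=i+1$ otherwise, and let $i^+\in[0,r-1]$ be congruent to $i+1$
modulo $r$. Then the $2r$ integers
\[
  i+b_i \quad\mbox{and}\quad 2r-1-i^+-b_i,\qquad i\in[0,r-1],
\]
are precisely the elements of $[0,2r-1]$.
\end{lemma}
\begin{proof}
The numbers $i+b_i$ are the even elements of $[0,2h-1]$ and the odd elements of
$[2h,2r-1]$. The numbers $2r-1-i^+-b_i$ are the even elements of $[2r-2h,2r-2]$
(for $i<h$), the odd elements of $[1,2r-2h-3]$ (for $h\leq i\leq r-2$), and
$r-1$ (for $i=r-1$). Whether $r=2h$ or $r=2h+1$, these make up the odd elements
of $[0,2h-1]$ and the even elements of $[2h,2r-1]$.
\end{proof}

\begin{thm}\label{thm:blowup}
Suppose that $t=\gcd(m,c)$ and $m=2rt$ for some integer $r$. If there is a
$(t,\ell)$-seed, then there is a cyclic $(m\ell^2+1,m,\ell,1)$-$c$-CEDF.
\end{thm}
\begin{proof}
Let $N=t\ell^2$ and $v=2rN+1=m\ell^2+1$. With the notation of
Definition~\ref{def:seed} and Lemma~\ref{lem:outer}, consider the circuits
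\[
\cC_j=\big(X_j,\ Y_j+b_0N,\ X_j-N,\ Y_j+b_1N,\ \ldots,\ X_j-(r-1)N,\
Y_j+b_{r-1}N\big)
\]
in $\Z_v$, for $j\in[0,t-1]$. For each $i\in[0,r-1]$ we have, modulo $v$,
\begin{align*}
\bigcup_j\Delta(Y_j+b_iN,\ X_j-iN)&=(i+b_i)N+[1,N],\\
\bigcup_j\Delta(X_j-i^+N,\ Y_j+b_iN)&=(2r-1-i^+-b_i)N+[1,N].
\end{align*}
Hence $\bigcup_j\Delta\cC_j=\Z_v\setminus\{0\}$ by Lemma~\ref{lem:outer}.

By Lemma~\ref{lem:circuits}, it remains to prove that the integers $x-iN$ and
$y+b_iN$, with $x\in X$, $y\in Y$ and $i\in[0,r-1]$, are pairwise incongruent
modulo $v$. By Property~3, those of the first kind are distinct and differ by
less than $rN$, while those of the second kind are distinct and differ by less
than $(r+1)N<v$.

Suppose then that $y-x+sN\equiv 0\pmod v$, where $s=i+b_{i'}\in[0,2r-1]$. Both
$1$ and $N$ belong to $\Delta(Y,X)$, so Property~3 gives
$2-N\leq y-x\leq 2N-1$. Thus $y-x+sN$ is either $0$ or $v$. In the first case
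$s=0$ and $y=x$; in the second case $s=2r-1$ and $y-x=N+1$. Both contradict
Property~2.
\end{proof}

\section{Circuits of even length}\label{even}

To prove Theorem~\ref{thm:even} we only have to supply the seeds. Recall that an
\emph{$\alpha$-labelling} of a graph with $N$ edges is an injective labelling of
its vertices by elements of $[0,N]$ such that the absolute differences along the
edges are $1,2,\ldots,N$, and such that, for some integer $\kappa$, every edge
has exactly one end with label at most $\kappa$. For blocks of size $2$ we use a
theorem of Abrham and Kotzig.

\begin{thm}[\cite{AK}]\label{thm:AK}
For every positive integer $t\neq 3$, the disjoint union of $t$ cycles of length
$4$ has an $\alpha$-labelling.
\end{thm}

\begin{lemma}\label{lem:seeds}
There is a $(t,\ell)$-seed for all $t\geq 1$ and $\ell\geq 2$.
\end{lemma}
\begin{proof}
\textbf{Case 1:} $\ell\geq 3$ or $t=1$. For $j\in[0,t-1]$, let
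\begin{align*}
X_j&=\{-j(\ell+1)-i\mid i\in[0,\ell-1]\},\\
Y_j&=\{j(\ell^2-\ell-1)+1+i\ell\mid i\in[0,\ell-1]\}.
\end{align*}
Then $\Delta(Y_j,X_j)=j\ell^2+[1,\ell^2]$, and the sets $X_j$ are pairwise
disjoint. If $Y_j$ meets $Y_{j'}$ with $j>j'$, then $(j-j')(\ell^2-\ell-1)$ is a
multiple of $\ell$ not exceeding $\ell(\ell-1)$. This forces $\ell\mid j-j'$ and
hence $\ell^2-\ell-1\leq\ell-1$, which is false for $\ell\geq 3$. Finally,
$\max X=0$, $\min Y=1$ and $\max Y-\min X=t\ell^2$, so Properties~2 and~3 hold.

\textbf{Case 2:} $\ell=2$ and $t\neq 1,3$. Take the labelling of
Theorem~\ref{thm:AK}. Let $X_j$ consist of the two labels on the $j$th cycle
that are at most $\kappa$, and let $Y_j$ consist of the other two. Properties~1
and~2 are immediate, and Property~3 holds since $X\subset[0,4t-1]$ and
$Y\subset[1,4t]$.

\textbf{Case 3:} $\ell=2$ and $t=3$. Take
\[
\begin{array}{lll}
X_0=\{-1,0\},& X_1=\{-8,-7\},& X_2=\{-4,-3\},\\
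Y_0=\{1,3\},& Y_1=\{-2,2\},& Y_2=\{4,8\}.
\end{array}
\]
The three lists of differences are $\{1,2,3,4\}$, $\{5,6,9,10\}$ and
$\{7,8,11,12\}$. The twelve elements are distinct modulo $13$, and we have
$X\subset[-8,0]$ and $Y\subset[-2,8]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Combine Theorem~\ref{thm:blowup} with Lemma~\ref{lem:seeds}.
\end{proof}

\begin{ex}
Let $m=12$, $c=3$ and $\ell=2$, so that $t=3$, $r=2$, $N=12$ and
$(b_0,b_1)=(0,2)$. The seed of Case~3 gives the circuits
\begin{align*}
\cC_0&=(\{48,0\},\{1,3\},\{36,37\},\{25,27\}),\\
\cC_1&=(\{41,42\},\{47,2\},\{29,30\},\{22,26\}),\\
\cC_2&=(\{45,46\},\{4,8\},\{33,34\},\{28,32\}),
\end{align*}
and hence a $(49,12,2,1)$-$3$-CEDF in $\Z_{49}$.
\end{ex}

\section{Circuits of odd length}\label{odd}

We now turn to an odd number of blocks, for which we shall prove the following.

\begin{thm}\label{thm:odd}
Let $m\geq 3$ be odd, let $\ell\geq 2$, and set $v=m\ell^2+1$. There is a
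$(v,m,\ell,1)$-CEDF
\begin{enumerate}
\item in $\Z_v$, if $\ell$ is even;
\item in $\Z_2\times\Z_{v/2}$, if $\ell$ is odd and $m\equiv 3\pmod 4$.
\end{enumerate}
\end{thm}

This result completes the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Both conditions are necessary by Corollary~\ref{cor:necessary}. Their
sufficiency follows from Theorem~\ref{thm:PS} (or from Theorem~\ref{thm:even}
with $c=1$) when $m$ is even, and from Theorem~\ref{thm:odd} when $m$ is odd.
\end{proof}

The two parts of Theorem~\ref{thm:odd} come from a single construction, carried
out in a quotient of $\Z^2$ in the manner of the theory of lattice tilings (see
\cite{SS}). In the remainder of this section we define the quotient, and find a
convenient set of representatives for its nonzero elements.

\begin{nota}\label{nota:lattice}
Throughout this section and the next, $\ell\geq 2$, $m=2a+1$ with $a\geq 1$, and
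$v=m\ell^2+1$. We set
\[
\bu_1=(a\ell+1,\,1-\ell),\qquad
\bu_2=((a+1)\ell,\,\ell+1),\qquad
\bu_3=\bu_2-\bu_1=(\ell-1,\,2\ell).
\]
We denote by $\Lambda$ the subgroup of $\Z^2$ generated by $\bu_1$ and $\bu_2$,
and set $G=\Z^2/\Lambda$. For points or multisets of points of $\Z^2$, the
symbol $\equiv$ means that their images in $G$ are equal. By \emph{row} $y$ we
mean the set $\Z\times\{y\}$.
\end{nota}

\begin{lemma}\label{lem:group}
The group $G$ has order $v$. It is cyclic if $\ell$ is even, and it is
isomorphic to $\Z_2\times\Z_{v/2}$ if $\ell$ and $a$ are odd.
\end{lemma}
\begin{proof}
The determinant of $\bu_1$ and $\bu_2$ is
\[
(a\ell+1)(\ell+1)+(a+1)\ell(\ell-1)=(2a+1)\ell^2+1=v.
\]
By the Smith normal form, $G\cong\Z_d\times\Z_{v/d}$, where $d$ is the greatest
common divisor of the four coordinates of $\bu_1$ and $\bu_2$. Since $d$ divides
both $\ell-1$ and $\ell+1$, it is $1$ or $2$. All four coordinates are even
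precisely when $\ell$ and $a$ are odd.
\end{proof}

Our representatives are the points of the hexagon
\[
H=\{(x,y)\in\Z^2\mid 0\leq x<(a+1)\ell,\ \ 1\leq y\leq 2\ell,\ \
-\ell\leq x-y<a\ell\}.
\]
We cut it into three parallelograms and a number of horizontal segments. The
parallelograms, each with $\ell^2$ points, are
\begin{align*}
V&=\{(i,\ j+1)\mid i,j\in[0,\ell-1]\},\\
W&=\{(i+j+1,\ \ell+j+1)\mid i,j\in[0,\ell-1]\},\\
R&=\{(\ell+i,\ i+j+1)\mid i,j\in[0,\ell-1]\}.
\end{align*}
For $y\in[1,2\ell]$ let $\bz_y=(\min\{y,\ell\},\,y)$, and for $i\in[1,a-1]$
define the \emph{bar}
\[
\beta(i,y)=\{\bz_y+(i\ell+x,\,0)\mid x\in[0,\ell-1]\}.
\]

\begin{lemma}\label{lem:partition}
The sets $V$, $W$, $R$ and the bars $\beta(i,y)$, for $i\in[1,a-1]$ and
$y\in[1,2\ell]$, partition $H$. In particular, $|H|=m\ell^2$.
\end{lemma}
\begin{proof}
All these sets lie in rows $1,\ldots,2\ell$. The table gives the first
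coordinates of their points in row $y$.
\[
\begin{array}{c|c|c}
\hline
 & 1\leq y\leq\ell & \ell+1\leq y\leq 2\ell\\ \hline\hline
V & [0,\ell-1] & \emptyset\\
W & \emptyset & [y-\ell,\,y-1]\\
R & [\ell,\,y+\ell-1] & [y,\,2\ell-1]\\
\beta(1,y),\ldots,\beta(a-1,y) & [y+\ell,\,y+a\ell-1] & [2\ell,\,(a+1)\ell-1]\\
\hline
H & [0,\,y+a\ell-1] & [y-\ell,\,(a+1)\ell-1]\\ \hline
\end{array}
\]
In both columns the last interval is the disjoint union of those above it. Thus
$|H|=3\ell^2+2(a-1)\ell^2=m\ell^2$.
\end{proof}

\begin{ex}
For $m=7$ and $\ell=3$ the partition is shown below, with the points of
$\beta(i,y)$ marked by the number $i$.
\[
\begin{array}{r|cccccccccccc}
6& & & &W&W&W&1&1&1&2&2&2\\
5& & &W&W&W&R&1&1&1&2&2&2\\
4& &W&W&W&R&R&1&1&1&2&2&2\\
3&V&V&V&R&R&R&1&1&1&2&2&2\\
2&V&V&V&R&R&1&1&1&2&2&2& \\
1&V&V&V&R&1&1&1&2&2&2& & \\ \hline
y/x&0&1&2&3&4&5&6&7&8&9&10&11
\end{array}
\]
\end{ex}

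\begin{lemma}\label{lem:hexagon}
The natural map $\Z^2\to G$ restricts to a bijection from $H$ to
$G\setminus\{0\}$. Consequently, it is injective on every translate of $H$.
\end{lemma}
\begin{proof}
We claim that the only nonzero $(x,y)\in\Lambda$ satisfying
\begin{equation}\label{eq:short}
|x|<(a+1)\ell,\qquad |x-y|<(a+1)\ell,\qquad |y|\leq 2\ell
\end{equation}
are $\pm\bu_3$. Write $(x,y)=p\bu_1+q\bu_2$, so that
\begin{align*}
x&=p(a\ell+1)+q(a+1)\ell,\\
y&=-p(\ell-1)+q(\ell+1),\\
x-y&=p(a+1)\ell+q(a\ell-1).
\end{align*}
After a change of sign we may assume that $q\geq 0$. If $q=0$, then $p\neq 0$
and $|x-y|\geq(a+1)\ell$. If $q\geq 1$ and $p\geq 0$, then $x\geq(a+1)\ell$. If
$q\geq 1$ and $p\leq -1$, then $y\geq 2\ell$, with equality only for
$(p,q)=(-1,1)$. This proves the claim.

The difference of two points of $H$ satisfies \eqref{eq:short} with
$|y|<2\ell$, so distinct points of $H$ have distinct images in $G$. Every point
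of $H$ also satisfies \eqref{eq:short}. Now $0$ and $-\bu_3$ lie below row $1$,
while $\bu_3$ has $x-y=-\ell-1$; hence $H\cap\Lambda=\emptyset$. Since
$|H|=|G|-1$, the assertion follows.
\end{proof}

\section{The proof of Theorem \ref{thm:odd}}\label{oddproof}

We keep Notation~\ref{nota:lattice}, and build a circuit of the form
\[
\cA=(T_0,\,B_1,\,T_1,\,B_2,\,\ldots,\,B_{a-1},\,T_{a-1},\,P,\,Q),
\]
which has $2a+1=m$ terms. The blocks $T_k$ are consecutive segments of row $0$.
The blocks $P$ and $Q$ are a vertical and a diagonal segment, and the three
lists of differences in which they take part are the parallelograms $V$, $R$ and
$W$. Each point of $B_k$ accounts for two bars, one with $T_{k-1}$ and one with
$T_k$; we choose these points so that every bar is used once and no point is
repeated. When $m=3$ there are no bars, and $\cA$ consists of three arithmetic
progressions, as do the families with three blocks in \cite{BMT,HJM}.

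Let $h=\lfloor\ell/2\rfloor$ and $h'=\lceil\ell/2\rceil$, so that
$1\leq h\leq h'\leq\ell-1$ and $h+h'=\ell$. Define the $\ell$-sets
\begin{align*}
Z_1&=\{(y,y)\mid y\in[1,h]\}\ \cup\ \{(1,y)\mid y\in[1-\ell,-h]\},\\
Z_2&=\{(-\ell,y)\mid y\in[h',\ell-1]\}\ \cup\
\{(y+1-\ell,\,y)\mid y\in[-h',-1]\}.
\end{align*}
The blocks are the following $\ell$-subsets of $\Z^2$:
\begin{align*}
T_k&=\{(k\ell-i,\,0)\mid i\in[0,\ell-1]\},\qquad k\in[0,a-1],\\
P&=\{((a-1)\ell,\,j+1)\mid j\in[0,\ell-1]\},\\
Q&=\{(i-\ell,\,i)\mid i\in[0,\ell-1]\},\\
B_k&=((a-1-k)\ell,\,0)+
\begin{cases}
Z_1&\text{if $2k<a$},\\
Z_2&\text{if $2k\geq a$},
\end{cases}
\qquad k\in[1,a-1].
\end{align*}
We compute their differences in Lemmas~\ref{lem:three}--\ref{lem:bars}, and
prove that they are disjoint in Lemma~\ref{lem:disjoint}.

\begin{lemma}\label{lem:three}
We have $\Delta(P,T_{a-1})=V$, $\Delta(Q,P)\equiv R$ and
$\Delta(T_0,Q)\equiv W$.
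\end{lemma}
\begin{proof}
The first equality is immediate. With $i$ and $j$ ranging over $[0,\ell-1]$, we
have
\begin{align*}
\Delta(Q,P)+\bu_2&=\{(i-a\ell,\ i-j-1)\}+\bu_2=\{(\ell+i,\ i+\ell-j)\},\\
\Delta(T_0,Q)+\bu_3&=\{(\ell-i-j,\ -j)\}+\bu_3=\{(2\ell-1-i-j,\ 2\ell-j)\}.
\end{align*}
Replacing $j$ by $\ell-1-j$ in the first line gives $R$. Replacing both $i$ by
$\ell-1-i$ and $j$ by $\ell-1-j$ in the second gives $W$.
\end{proof}

To pair off the bars, we use the involution $y\mapsto y^*$ of $[1,2\ell]$ which
reverses each half of this interval:
\[
y^*=\begin{cases}
\ell+1-y&\text{if $y\in[1,\ell]$},\\
3\ell+1-y&\text{if $y\in[\ell+1,2\ell]$}.
\end{cases}
\]
For $S\subseteq[1,2\ell]$, we write $S^*=\{y^*\mid y\in S\}$ and
$\overline{S}=[1,2\ell]\setminus S$.

\begin{lemma}\label{lem:pair}
Let $i,k\in[1,a-1]$ and $y\in[1,2\ell]$. If $\bp\equiv\bz_y+((i+k-1)\ell,\,0)$,
then
\[
\Delta(\{\bp\},T_{k-1})\equiv\beta(i,y)\qquad\mbox{and}\qquad
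\Delta(T_k,\{\bp\})\equiv\beta(a-i,\,y^*).
\]
\end{lemma}
\begin{proof}
The first congruence follows directly from the definitions. For the second,
observe that
\[
\bz_y+\bz_{y^*}=
\begin{cases}
(\ell+1,\,\ell+1)=(1-a\ell,\,0)+\bu_2&\text{if $y\leq\ell$},\\
(2\ell,\,3\ell+1)=(1-a\ell,\,0)+\bu_2+\bu_3&\text{if $y>\ell$}.
\end{cases}
\]
Thus $-\bz_y\equiv\bz_{y^*}+(a\ell-1,\,0)$ in both cases, and for
$x\in[0,\ell-1]$ we obtain
\[
(k\ell-x,\,0)-\bp\equiv\bz_{y^*}+\big((a-i)\ell+(\ell-1-x),\,0\big).
\]
As $x$ varies, the right-hand side runs through $\beta(a-i,y^*)$.
\end{proof}

\begin{lemma}\label{lem:bars}
If $\ell$ is even or $a$ is odd, then
\[
\bigcup_{k=1}^{a-1}\big(\Delta(B_k,T_{k-1})\cup\Delta(T_k,B_k)\big)\ \equiv\
\bigcup_{i=1}^{a-1}\ \bigcup_{y=1}^{2\ell}\beta(i,y).
\]
\end{lemma}
\begin{proof}
Let $S=[1,h]\cup[\ell+1,\ell+h']$, so that
$\overline{S}=[h+1,\ell]\cup[\ell+h'+1,2\ell]$. For $y>\ell$ we have
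$\bz_y-\bu_3=(1,\,y-2\ell)$, and for every $y$ we have
\[
\bz_y+((a-1)\ell,\,0)-\bu_2=(\min\{y,\ell\}-2\ell,\ y-\ell-1).
\]
Comparing with the definitions of $Z_1$ and $Z_2$, we find that
\[
Z_1\equiv\{\bz_y\mid y\in S\}\qquad\mbox{and}\qquad
Z_2\equiv\{\bz_y+((a-1)\ell,\,0)\mid y\in\overline{S}\}.
\]
Therefore Lemma~\ref{lem:pair} applies to the points of $B_k$, with $i=a-2k$ and
$y\in S$ when $2k<a$, and with $i=2a-1-2k$ and $y\in\overline{S}$ when
$2k\geq a$. The resulting bars are listed in the following table. In each line,
as $k$ runs through the elements of $[1,a-1]$ in the stated range, the index of
the bar takes every value in $[1,a-1]$ of the stated parity exactly once.
\[
\begin{array}{c|c|c|c|c}
\hline
\rule{0pt}{2.4ex}\text{range}&\text{differences}&\text{index of bar}&
\text{parity}&\text{rows}\\ \hline\hline
\rule{0pt}{2.6ex}2k<a&\Delta(B_k,T_{k-1})&a-2k&\text{that of $a$}&S\\
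2k<a&\Delta(T_k,B_k)&2k&\text{even}&S^*\\ \hline
\rule{0pt}{2.8ex}2k\geq a&\Delta(B_k,T_{k-1})&2a-1-2k&\text{odd}&\overline{S}\\
2k\geq a&\Delta(T_k,B_k)&2k+1-a&\text{that of $a+1$}&\overline{S^*}\\ \hline
\end{array}
\]

If $a$ is odd, then each odd index occurs with the rows in $S$ and
$\overline{S}$, and each even index occurs with the rows in $S^*$ and
$\overline{S^*}$. If $a$ is even, then each even index occurs with the rows in
$S$ and $S^*$, and each odd index occurs with the rows in $\overline{S}$ and
$\overline{S^*}$. In the latter case $\ell$ is even, so that $h=h'=\ell/2$ and
$S^*=\overline{S}$. Either way, every bar is obtained exactly once.
\end{proof}

\begin{lemma}\label{lem:disjoint}
The images in $G$ of the terms of $\cA$ are pairwise disjoint sets of size
$\ell$.
\end{lemma}
\begin{proof}
We first show that every block is contained in $H'=H+(1-2\ell,\,-\ell)$. This
translate consists of the points $(x,y)$ such that
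\[
y\in[1-\ell,\,\ell]\qquad\mbox{and}\qquad x,\ x-y\in[1-2\ell,\,(a-1)\ell].
\]
The condition on $y$ holds for all the blocks. The other two conditions are
clear for $T_k$, $P$ and $Q$. On $Z_1\cup Z_2$, both $x$ and $x-y$ lie in
$[1-2\ell,\ell]$, and $B_k$ is obtained by moving one of these sets to the right
by $(a-1-k)\ell\in[0,(a-2)\ell]$. Hence $B_k\subset H'$ as well. By
Lemma~\ref{lem:hexagon}, it is now enough to prove that the blocks are pairwise
disjoint in $\Z^2$.

The blocks $T_k$ partition $[1-\ell,(a-1)\ell]\times\{0\}$. The only point of
another block in row $0$ is $(-\ell,0)\in Q$, which is not in this set.

Each of $Z_1$ and $Z_2$ has at most one point in any row. Moreover, $x\geq 1$ on
$Z_1$ and $x\leq-\ell$ on $Z_2$. It follows that if $k<k'$ and both $B_k$ and
$B_{k'}$ meet a given row, then the point of $B_k$ lies strictly to the right of
the point of $B_{k'}$. So the blocks $B_k$ are pairwise disjoint.

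On $P$ we have $x=(a-1)\ell$, whereas $x<0$ on $Q$ and
$x\leq(a-2)\ell+h<(a-1)\ell$ on $B_k$. Thus $P$ meets neither $Q$ nor any $B_k$.

Finally, the points of $Q$ outside row $0$ satisfy $y>0$ and $-\ell<x<0$. A
point of $B_k$ with $y>0$ has $x>0$ if $2k<a$, and has $x$ divisible by $\ell$
if $2k\geq a$. Hence $Q$ meets no $B_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By hypothesis, $\ell$ is even or $a=(m-1)/2$ is odd. Lemmas~\ref{lem:three},
\ref{lem:bars} and~\ref{lem:partition} give $\Delta\cA\equiv H$. By
Lemma~\ref{lem:hexagon}, the differences of $\cA$ therefore cover each nonzero
element of $G$ exactly once. Together with Lemma~\ref{lem:disjoint}, this shows
that the image of $\cA$ is a $(v,m,\ell,1)$-CEDF in $G$. The group $G$ is the
required one by Lemma~\ref{lem:group}.
\end{proof}

\begin{rem}\label{rem:explicit}
For even $\ell$, the blocks can be written down directly in $\Z_v$. Let
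$w=m\ell(\ell-1)/2$. Since $m\ell^2\equiv-1\pmod v$, we have
\[
(\ell-1)w\equiv a\ell+1\qquad\mbox{and}\qquad
(\ell+1)w\equiv-(a+1)\ell\pmod v.
\]
Hence the surjection $(x,y)\mapsto x+wy$ from $\Z^2$ to $\Z_v$ vanishes on
$\Lambda$, and induces an isomorphism from $G$ to $\Z_v$.
\end{rem}

\begin{ex}
Let $m=5$ and $\ell=4$, so that $a=2$, $v=81$ and $w=30$. By
Remark~\ref{rem:explicit}, the blocks in $\Z_{81}$ are
\[
\begin{array}{lll}
T_0=\{78,79,80,0\},& B_1=\{5,16,47,56\},& T_1=\{1,2,3,4\},\\
P=\{13,34,43,64\},& Q=\{8,27,58,77\}.&
\end{array}
\]
Their lists of differences are
\begin{align*}
\Delta(B_1,T_0)&=[5,8]\cup[16,19]\cup[47,50]\cup[56,59],\\
\Delta(T_1,B_1)&=[26,29]\cup[35,38]\cup[66,69]\cup[77,80],\\
\Delta(P,T_1)&=[9,12]\cup[30,33]\cup[39,42]\cup[60,63],\\
\Delta(Q,P)&=[13,15]\cup\{24,25,34\}\cup[43,46]\cup\{55,64,65\}\cup[74,76],\\
\Delta(T_0,Q)&=[1,4]\cup[20,23]\cup[51,54]\cup[70,73].
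\end{align*}
These partition $[1,80]$, so $(T_0,B_1,T_1,P,Q)$ is a cyclic
$(81,5,4,1)$-CEDF.
\end{ex}

\begin{ex}
Let $m=7$ and $\ell=3$, so that $a=3$, $\bu_1=(10,-2)$ and $\bu_2=(12,4)$. The
map $(x,y)\mapsto(x+5y,\,y)$ induces an isomorphism from $G$ to
$\Z_{32}\times\Z_2$. Writing $p_q$ for the element $(p,q)$ of this group, we
obtain the $(64,7,3,1)$-CEDF with blocks
\[
\begin{array}{lll}
T_0=\{30_0,31_0,0_0\},& B_1=\{9_1,26_0,31_1\},& T_1=\{1_0,2_0,3_0\},\\
B_2=\{7_0,18_0,24_1\},& T_2=\{4_0,5_0,6_0\},& P=\{11_1,16_0,21_1\},\\
Q=\{3_1,9_0,29_0\}.& &
\end{array}
\]
\end{ex}

\section{Concluding remarks}\label{conclusion}

We have assumed throughout that $\ell\geq 2$. A CEDF of index one with blocks of
size $1$ is, up to translation, the same thing as an R-sequencing of the group.
Alspach, Kreher and Pastine \cite{AKP} proved that every finite abelian group
whose Sylow $2$-subgroup is trivial or non-cyclic is R-sequenceable. In view of
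Corollary~\ref{cor:necessary}, the statement of Theorem~\ref{MainTheorem} is
therefore true for $\ell=1$ too.

The cyclic case has an interpretation in terms of graph labellings. Following
Bloom and Hsu \cite{BH}, a digraph with $q$ arcs is \emph{graceful} if its
vertices can be labelled by distinct elements of $\Z_{q+1}$ so that the
differences along the arcs are the $q$ nonzero elements. Let $\vec{C}_m[\ell]$
be the digraph obtained from a directed $m$-cycle by replacing each vertex with
$\ell$ independent vertices, and each arc with all $\ell^2$ corresponding arcs.

\begin{cor}
For $m,\ell\geq 2$, the digraph $\vec{C}_m[\ell]$ is graceful if and only if
$m\ell$ is even. In this case, the complete symmetric digraph of order
$m\ell^2+1$ has a cyclic decomposition into copies of $\vec{C}_m[\ell]$.
\end{cor}
\begin{proof}
A labelling of $\vec{C}_m[\ell]$ is graceful precisely when the label sets of
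its $m$ parts form a cyclic $(m\ell^2+1,m,\ell,1)$-CEDF, so the first assertion
is part~1 of Theorem~\ref{MainTheorem}. Each nonzero difference occurs on just
one arc, so the translates of the labelled digraph cover every ordered pair of
distinct elements of $\Z_{m\ell^2+1}$ exactly once.
\end{proof}

Lastly, Theorems~\ref{MainTheorem} and~\ref{thm:even} decide the existence of
$c$-CEDFs of index one with $\ell\geq 2$, except when $\gcd(m,c)>1$ and
$m/\gcd(m,c)$ is odd. Such a family consists of several circuits of odd length,
whereas the hexagon of Section~\ref{odd} provides only one.
Corollary~\ref{cor:necessary} still applies to these parameters, but we do not
know whether it is the only obstruction. The first such case is that of
$2$-CEDFs with $m\equiv 2\pmod 4$, which is also left open in \cite{AHM}.

\end{document}
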